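# Uniqueness and nondegeneracy of the ground state of $(-\Delta)^s u=u^p-u^q$ for all supercritical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $0<s<1$, $N>2s$ and $q>p>\frac{N+2s}{N-2s}$. We prove that $(-\Delta)^su=u^p-u^q$ in $\mathbb R^N$ has exactly one ground state up to translations, and that it is nondegenerate. This classifies the least-action solutions and the optimizers of the associated Gagliardo–Nirenberg inequality. The main tool is an oscillation theorem for fractional Schrödinger operators whose radial potential need not be monotone.

## 1. Introduction

Throughout,
$$0<s<1,\qquad N>2s,\qquad 2^*=\tfrac{2N}{N-2s},\qquad q>p>p_*:=2^*-1,\qquad a:=N+2s .$$
We write $A=(-\Delta)^s$. Its form on $\dot H^s=\dot H^s(\mathbb R^N)\subset L^{2^*}$ is
$$\mathcal E(u,v)=\frac{c_N}2\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{a}}\,dx\,dy,\qquad \mathcal E(u)=\mathcal E(u,u).$$
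For a potential $V$ put $\mathcal E_V(\phi)=\mathcal E(\phi)+\int V\phi^2$. When $N=1$, "radial" means even.

We study
$$Au=f(u):=u^p-u^q\quad\text{in }\mathbb R^N. \tag{1.1}$$
A *solution* is a nonzero, nonnegative $u\in\dot H^s\cap L^{q+1}$ that satisfies (1.1) weakly against all test functions in this space. Its action is $S(u)=\frac12\mathcal E(u)-\int F(u)$, where $F(t)=\int_0^tf$. Its *Morse index* is the maximal dimension of a subspace of $\dot H^s$ on which $\mathcal E_{-f'(u)}$ is negative definite. Following [FLS], a *ground state* is a solution of Morse index one.

### Known results

Bhakta and Mukherjee [BM1] proved that there is no solution when $p=p_*$. For $q>p>p_*$ they proved [BM1, Theorem 1.5] that
$$\mathcal K=\inf\Big\{\tfrac1{c_N}\mathcal E(v)+\tfrac1{q+1}\int|v|^{q+1}:\ v\in\dot H^s\cap L^{q+1},\ \int|v|^{p+1}=1\Big\} \tag{1.2}$$
is attained, which gives a solution. Under the further restriction $q>(p-1)\frac N{2s}-1$, they showed that solutions are bounded, radial and comparable to $|x|^{2s-N}$ at infinity. Equation (1.1) also appears as a limit problem in [BMS, BM2].

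For $s=1$, uniqueness follows from ODE methods [KMPT, MP]. For $s<1$, Frank and Lenzmann [FL] and Frank, Lenzmann and Silvestre [FLS] proved uniqueness and nondegeneracy of the ground state of $Au+u=u^p$, with $p$ subcritical. Later work treats balls [FW], the plasma problem [CGHMV], other equations with positive mass [LS], the logarithmic nonlinearity [APZ] and Hardy potentials [GWZ]. For $N=1$, Jiang, Zeng and Zhou [JZZ] prove uniqueness of all positive solutions of $Au+\lambda u=g(u)$, where $\lambda>0$, $g(t)/t$ is increasing and a concavity condition holds.

None of these results covers (1.1). To my knowledge, neither uniqueness nor nondegeneracy was known for (1.1) for any $s<1$.

### New results

Let $Gg=\gamma\,|x|^{2s-N}*g$ be the Riesz potential inverting $A$.

**Theorem 1.** *Let $0<s<1$, $N>2s$ and $q>p>p_*$.*

**(a)** *Every solution is smooth and satisfies $0<u<1$. After a translation it is radial, with $u'(r)<0$ for $r>0$. As $r\to\infty$,*
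$$r^{N-2s}u(r)\to\ell:=\gamma\int f(u)>0,\qquad r^{N-2s+1}u'(r)\to-(N-2s)\ell .$$

**(b)** *There is exactly one ground state $Q$, up to translations.*

**(c)** *The kernel of $A-f'(Q)$ in $\dot H^s$ is $\operatorname{span}\{\partial_1Q,\dots,\partial_NQ\}$.*

**(d)** *The solutions of least action are the translates of $Q$. The minimizer of (1.2) is unique up to sign and translation. The optimizers of*
$$\|v\|_{p+1}\le C\,\mathcal E(v)^{\vartheta/2}\|v\|_{q+1}^{1-\vartheta},\qquad \tfrac1{p+1}=\tfrac\vartheta{2^*}+\tfrac{1-\vartheta}{q+1}, \tag{1.3}$$
*are exactly the functions $cQ(b(x-x_0))$ with $c\neq0$, $b>0$, $x_0\in\mathbb R^N$.*

Part (a) removes the restriction on $q$ in [BM1] and sharpens the decay bounds to limits. Its proof uses standard tools. The main new content is (b)–(d). As in [FLS], we do not exclude further solutions of Morse index at least two.

The radial oscillation theorems of [FLS, FW] require a radially nondecreasing potential. The potential $-f'(u)$ is in general not monotone (Remark 3), so we need a substitute.

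Call a continuous radial function $w$ *of type $(+,-)$* if there are no radii $r<r'$ with $w(r)<0<w(r')$. This property is preserved under pointwise limits. Call $V$ *admissible* if $|V|\le C\langle x\rangle^{-m}$ for some $m>2s$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Kernels are taken in $\dot H^s$.

**Theorem 2.** *Let $W$ be smooth, radial and admissible. Assume:*

- **(H1)** *for some $R\ge0$, $W\ge0$ on $\{|x|<R\}$ and $W<0$ on $\{|x|>R\}$;*
- **(H2)** *$\ker(A+W)$ contains $x_1k(|x|)$, where $k$ is bounded, positive and smooth on $(0,\infty)$;*
- **(H3)** *$\mathcal E_W$ has Morse index one on radial functions.*

*If $\ker(A+W)$ contains a nonzero radial function, then it contains a nonzero radial function of type $(+,-)$.*

The overall scheme is that of [FL, FLS]: an oscillation bound, two explicit functions in the range of the linearized operator, and continuation. Counting nodal domains of the extension, and following the value at the origin along a homotopy, also come from those papers. The new ingredient is Section 4, which uses the translation mode in (H2) in place of monotonicity of the potential. Our continuation is in $p$, down to $p_*$.

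## 2. Linear preliminaries

The following facts are standard and hold in every dimension larger than $2s$. We write $A_n,G_n,c_n$ when the dimension is $n$. The space $C_0$ consists of the continuous functions vanishing at infinity.

**(F1) Riesz potentials.** For some $\alpha>0$, $G$ maps $L^{2N/(N+2s)}\cap L^\infty$ boundedly into $\dot H^s\cap C_0\cap C^{0,\alpha}$. If $|g|\le\langle x\rangle^{-m}$ with $2s<m\ne N$, then $Gg$ has a uniform Hölder bound and
$$|Gg|\le C\langle x\rangle^{2s-\min(m,N)} .$$
If $m>N$, then $|x|^{N-2s}Gg\to\gamma\int g$ at infinity. In particular, for admissible $V$ the map $w\mapsto G(Vw)$ is compact from $L^\infty$ to $C_0$.

**(F2) Regularity and positivity.** A bounded solution of $Aw=g\in L^\infty$ is Hölder continuous. On an open set where $g$ is locally $C^\alpha$, with $\alpha,\alpha+2s\notin\mathbb N$, the function $w$ is locally $C^{\alpha+2s}$ and the equation holds pointwise [Si, RS].

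If $w\ge0$ is bounded and nonzero, and $Aw+Vw=0$ with $V$ bounded, then $w>0$. Indeed, $w=(A+M)^{-1}((M-V)w)$ for $M>\|V\|_\infty$, and this resolvent has a positive kernel.

**(F3) Kernels.** For admissible $V$, the form $\int V\phi^2$ is compact on $\dot H^s$, and
$$\ker(A+V)=\{\phi\in C_0:\ \phi=-G(V\phi)\}.$$
Its elements satisfy $|\phi|\le C\|\phi\|_\infty\langle x\rangle^{2s-N}$, where $C$ depends only on $N$, $s$ and the bound on $V$. Boundedness follows from finitely many applications of the Hardy–Littlewood–Sobolev inequality. The decay follows from finitely many applications of (F1).

**(F4) Pairing.** Let $V$ be admissible and let $w=w(\infty)-G(Vw)$ be bounded. If $\phi=Gg$ with $g\in L^1$, then Fubini's theorem gives
$$\int wg+\int Vw\phi=w(\infty)\int g .$$

**(F5) Bochner's relation** (see [DKK]). For radial $g$ we have $G_N(x_1g)=x_1G_{N+2}\,g$, whenever the integrals converge absolutely. Radial functions are identified with their profiles.

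**(F6) Odd functions.** Let $\phi\in\dot H^s$ be odd under the reflection $y\mapsto\bar y$ in the boundary of a half-space $H$. Let $\phi^\pm\in\dot H^s$ be the odd extensions of $\phi_\pm|_H$. Then
$$\mathcal E(\phi^+,\phi^-)=-2c_N\iint_{H\times H}\phi_+(x)\phi_-(y)\big(|x-y|^{-a}-|x-\bar y|^{-a}\big)\,dx\,dy\le0 .$$
The inequality is strict unless $\phi$ has one sign in $H$.

## 3. Properties of all solutions

### Proof of Theorem 1(a)

*Bounds.* Testing with $(u-1)_+$ gives
$$\mathcal E((u-1)_+)\le\mathcal E(u,(u-1)_+)=\int f(u)(u-1)_+\le0 .$$
Hence $u\le1$ and $0\le f(u)\le u^{p_*}$. Therefore $u=Gf(u)\in C_0$ and $u>0$. Applying (F2) to $1-u$, with the bounded potential $f(u)/(1-u)$, gives $u<1$. Since $f$ is $C^1$ on $[0,1]$ and smooth on $(0,1]$, bootstrapping shows that $u$ is smooth and $\nabla u$ is bounded.

*Symmetry.* We use moving planes with integral estimates, in the spirit of [CLO]. Fix a unit vector $e$. Let $H_\lambda=\{x\cdot e>\lambda\}$, and let $u_\lambda$ be the reflection of $u$ in $\partial H_\lambda$. Put $\phi=u-u_\lambda$ and $\Sigma_\lambda=H_\lambda\cap\{\phi>0\}$.

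On $\Sigma_\lambda$ we have $f(u)-f(u_\lambda)\le pu^{p-1}\phi$. By (F6) and Sobolev's inequality,
$$\mathcal E(\phi^+)\le\mathcal E(\phi,\phi^+)\le C\|u^{p-1}\|_{L^{N/2s}(\Sigma_\lambda)}\,\mathcal E(\phi^+).$$
So $\Sigma_\lambda$ is empty whenever this norm is small, and in particular for large $\lambda$. Let $\lambda_0$ be the least number such that $\Sigma_\lambda=\emptyset$ for all $\lambda\ge\lambda_0$. It is finite because $0<u\in C_0$.

For $\lambda\ge\lambda_0$, either $\phi\equiv0$ or $\phi<0$ in $H_\lambda$. Otherwise, at a zero of $\phi$ in $H_\lambda$ we would have $A\phi>0=f(u)-f(u_\lambda)$.

If $\phi<0$ in $H_{\lambda_0}$ for $\lambda=\lambda_0$, then $1_{\Sigma_\lambda}\to0$ a.e. as $\lambda\to\lambda_0$. By the smallness criterion, this contradicts the minimality of $\lambda_0$. Hence $u=u_{\lambda_0}$. For $\lambda>\lambda_0$ the strict inequality holds, because $u$ is not periodic.

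Since $e$ is arbitrary, $u$ is radial and strictly decreasing about a point, which we take to be $0$. The same pointwise argument, applied to $\partial_1u$ in $\{x_1>0\}$, gives $u'<0$.

*Decay.* Radial monotonicity gives
$$u(r)\le C\|u\|_{2^*}\,r^{-(N-2s)/2}. \tag{3.1}$$
Since $(p-1)(N-2s)/2>2s$, both $f(u)/u$ and $W:=-f'(u)$ are admissible. By (F3),
$$u\le C\langle x\rangle^{2s-N}, \tag{3.2}$$
where $C$ depends only on $N$, $s$, an upper bound for $\mathcal E(u)$ and a lower bound for $p-p_*$. Now (F1) gives $r^{N-2s}u\to\ell$.

Differentiating $u=Gf(u)$ gives $\partial_ju=-G(W\partial_ju)$, so $\partial_ju\in\ker(A+W)$. By (F5), the bounded function $k=-u'/r$ satisfies $k=-G_{N+2}(Wk)$. By (F3) and (F1) in dimension $N+2$, the function $r^{N+2-2s}k$ has a finite limit. Integrating $u'=-rk$ identifies this limit as $(N-2s)\ell$. ∎

### Identities

Let $u$ be a radial solution, $L=A+W$ and $z=x\cdot\nabla u$. Differentiating $u(\tau\,\cdot)=\tau^{2s}G[f(u(\tau\,\cdot))]$ at $\tau=1$ gives $z=G(2sf(u)-Wz)\in\dot H^s$. Thus
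$$Lz=2s(u^p-u^q),\qquad Lu=(1-p)u^p+(q-1)u^q. \tag{3.3}$$
In particular $\mathcal E_W(z)=2s\int f(u)z<0$. So every solution has Morse index at least one, already on radial functions.

Integrating by parts in $\int zLu=\int uLz$ gives the Pohozaev identity $\int uf(u)=2^*\int F(u)$. Since $\mathcal E(u)=\int uf(u)$, we obtain
$$S(u)=\frac sN\mathcal E(u),\qquad \frac{p-p_*}{p+1}\int u^{p+1}=\frac{q-p_*}{q+1}\int u^{q+1}. \tag{3.4}$$

**Remark 3.** By (3.4), $u(0)^{q-p}>\frac{(q+1)(p-p_*)}{(p+1)(q-p_*)}$. On the other hand, $W$ is monotone only if $u(0)^{q-p}\le\frac{p(p-1)}{q(q-1)}$. The function $(t-p_*)/(t^3-t)$ decreases to $0$ on $[\frac32p_*,\infty)$. Hence $W$ is not monotone if $p\ge\frac32p_*$, or if $p$ is arbitrary and $q$ is large.

## 4. The modulus of the translation mode

In this section $W$ is as in Theorem 2, and only (H1) and (H2) are used. Put $n=N+2$, $\hat x=x/|x|$ and $h(r)=rk(r)$. By (F5) and (F3),
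$$k=G_n(-Wk),\qquad 0<k\le C\langle r\rangle^{2s-n}. \tag{4.1}$$
Define the positive radial function
$$\sigma(x)=\sigma_h(x)=c_N\int_{\mathbb R^N}\frac{1-\hat x\cdot\hat y}{|x-y|^a}\,h(|y|)\,dy .$$
By homogeneity, $\int\sigma=C\int h\,|y|^{-2s}dy<\infty$.

**Lemma 4.** *If $V$ is admissible and $w=w(\infty)-G(Vw)$ is bounded, then*
$$\int w\sigma=\int(V-W)\,wh .$$

*Proof.* Each $h\hat x_j$ lies in $\ker(A+W)$, so $h=|h\hat x|\in\dot H^s$. Let $\varphi\in C_c^\infty(\mathbb R^N\setminus\{0\})$. We have
$$\begin{aligned}&(h(x)\hat x-h(y)\hat y)\cdot(\varphi(x)\hat x-\varphi(y)\hat y)\\&\qquad=(h(x)-h(y))(\varphi(x)-\varphi(y))+(1-\hat x\cdot\hat y)\big(h(x)\varphi(y)+h(y)\varphi(x)\big).\end{aligned}$$
Testing the equation for $h\hat x_j$ with $\varphi\hat x_j$ and summing over $j$ therefore gives
$$\mathcal E(h,\varphi)=\int g_0\varphi,\qquad g_0:=-\sigma-Wh\in L^1 .$$
Points have zero capacity because $N>2s$. By bounded approximation, the identity extends to all bounded $\varphi\in\dot H^s$.

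Taking $\varphi=G\eta$ with $\eta\in C_c^\infty$ gives $h=Gg_0$. Next take $\varphi=\zeta(\cdot/T)$, where $\zeta\in C_c^\infty$ equals $1$ near $0$. Then
$$|\mathcal E(h,\varphi)|=\Big|\int hA\varphi\Big|\le C\int h\,(T+|x|)^{-2s}dx\to0\qquad(T\to\infty),$$
so $\int g_0=0$. The lemma now follows from (F4) with $\phi=h$. ∎

**Proposition 5.** *The function $r^{a}\sigma(r)$ is strictly increasing on $(0,\infty)$.*

*Proof.* For $N=1$ we have $\sigma(r)=2c_1\int_0^\infty(r+\rho)^{-a}h(\rho)\,d\rho$, and the claim is clear. Let $N\ge2$.

**Step 1: reduction.** Consider any positive radial function $k=G_ng$ that is smooth away from $0$ and satisfies $G_n|g|\le C\langle r\rangle^{2s-n}$. Put $h=rk$ and $\sigma=\sigma_h$. We shall prove, for every $r>0$:

1. if $g\le0$ in $B_r$, then $r\sigma'(r)+a\sigma(r)>0$;
2. if $g\ge0$ in $B_r$, then $\sigma'(r)<0$.

These two statements imply the proposition. By (4.1) we may take $g=-Wk$. Statement 1 and (H1) show that $r^a\sigma$ is strictly increasing on $(0,R)$.

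For $r>R$ we use the Kelvin transform
$$k^*(r)=r^{2s-n}k(1/r)=G_ng^*,\qquad g^*(r)=r^{-n-2s}g(1/r).$$
It belongs to the same class, and $g^*\ge0$ in $B_{1/R}$ (everywhere, if $R=0$). Here $h^*=rk^*=r^{2s-N}h(1/r)$, and the substitution $y\mapsto y/|y|^2$ gives $\sigma_{h^*}(1/r)=r^a\sigma_h(r)$. So statement 2 for $k^*$ shows that $r^a\sigma_h$ is strictly increasing on $(R,\infty)$.

By scaling, it suffices to prove statements 1 and 2 at $r=1$.

**Step 2: two singular integrals.** Fix a unit vector $e$, and write $\rho=|y|$ and $t=e\cdot\hat y$. Put
$$D=|e-y|^2=1+\rho^2-2\rho t,\qquad d\mu=(1-t)\,D^{-a/2-1}h(\rho)\,\rho^{N-1}(1-t^2)^{\frac{N-3}2}\,dt\,d\rho .$$
Principal values below are limits of integrals over $\{D>\varepsilon^2\}$. With $C_1=c_N|\mathbb S^{N-2}|$,
$$\sigma(1)=C_1\int D\,d\mu,\qquad \sigma'(1)=-aC_1\,\mathrm{PV}\!\int(1-\rho t)\,d\mu. \tag{4.2}$$

The second formula is differentiation of $K(r,y)=(1-t)|re-y|^{-a}$ under the integral sign. This is immediate if $h$ vanishes near $\rho=1$, so it remains to justify it for $h\in C_c^\infty(0,\infty)$. In that case
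$$\sigma(r)=c_Nr^{-2s}\int K(1,y)h(r|y|)\,dy,$$
with $K(1,\cdot)\in L^1$. Differentiate this expression, integrate by parts outside $B_\varepsilon(e)$, and use Euler's relation $r\partial_rK+y\cdot\nabla_yK=-aK$. The result is (4.2) plus a boundary term. On $y=e+\varepsilon\omega$, $|\omega|=1$, we have $1-t=\frac12\varepsilon^2(1-(e\cdot\omega)^2)+O(\varepsilon^3)$. The boundary term is therefore a constant multiple of
$$\varepsilon^{1-2s}h(1)\int_{\mathbb S^{N-1}}(1-(e\cdot\omega)^2)(e\cdot\omega)\,d\omega+O(\varepsilon^{2-2s}).$$
The integral vanishes by oddness, which proves (4.2).

Next, in $\mathbb R^n$, consider the vector field
$$\mathcal F(x)=\mathrm{PV}\!\int_{\mathbb R^n}\frac{x-y}{|x-y|^{n+2s}}\,k(|y|)\,dy ,$$
which is continuous for $x\ne0$. Since $\operatorname{div}(x|x|^{-n-2s})=-2s|x|^{-n-2s}$, integration by parts gives, for $\varphi\in C_c^\infty(\mathbb R^n)$,
$$A_n\varphi(y)=-\frac{c_n}{2s}\,\mathrm{PV}\!\int\frac{(x-y)\cdot\nabla\varphi(x)}{|x-y|^{n+2s}}\,dx .$$
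If $\varphi$ is constant near $0$, it follows that
$$\int g\varphi=\int kA_n\varphi=-\frac{c_n}{2s}\int\mathcal F\cdot\nabla\varphi .$$
Let radial functions $\varphi$ decrease to $1_{B_1}$. We find that $\int_{B_1}g$ is a positive multiple of $e\cdot\mathcal F(e)$.

In polar coordinates on $\mathbb R^n$, the measure $k\,dy$ is a positive multiple of $h(\rho)\rho^N(1-t^2)^{(N-1)/2}dt\,d\rho$. Also $n+2s=a+2$. Therefore
$$I:=\mathrm{PV}\!\int\rho(1+t)(1-\rho t)\,d\mu=C_2\int_{B_1\subset\mathbb R^n}g,\qquad C_2>0. \tag{4.3}$$

**Step 3: cancelling the singularity.** Put
$$P=(1-\rho t)\Big(1-\frac{\rho(1+t)}2\Big)=(1-\rho t)\,\frac{(1-\rho)+(1-\rho t)}2 .$$
For $\rho>0$ and $|t|<1$, both $|1-\rho|$ and $|1-\rho t|$ are less than $\sqrt D$. Hence $|P|<D$, and $P$ is $\mu$-integrable. By (4.2) and the definition of $I$,
$$\frac{\sigma'(1)+a\sigma(1)}{aC_1}=\int(D-P)\,d\mu-\frac I2,\qquad -\frac{\sigma'(1)}{aC_1}=\int P\,d\mu+\frac I2 .$$
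The first identity and (4.3) prove statement 1. The second proves statement 2, once we show that $\int P\,d\mu>0$.

**Step 4: pairing the two ends of a chord.** For $\rho\le1$ we have $P>0$. Fix $\rho>1$. The integral in $t$ is a positive multiple of
$$\Theta=\int_{\partial B_\rho}(1-t)\,P\,D^{-a/2-1}\,dS .$$
Parametrize this sphere from the interior point $e$:
$$y=e+l\omega,\qquad\omega\in\mathbb S^{N-1},\qquad\xi=e\cdot\omega,\qquad l=l(\xi)=\sqrt{\xi^2+\rho^2-1}-\xi .$$
Then $D=l^2$ and
$$\rho(1-t)=\rho-1-l\xi,\qquad P=\tfrac12\,l\xi(\rho-1+l\xi),\qquad dS=\frac{\rho\,l^{N-1}\,d\omega}{\sqrt{\xi^2+\rho^2-1}} .$$
Consequently
$$\Theta=\frac12\int_{\mathbb S^{N-1}}\frac{\xi\,\Psi(\xi)\,d\omega}{\sqrt{\xi^2+\rho^2-1}},\qquad \Psi(\xi)=l(\xi)^{-2s}\Big(\frac{(\rho-1)^2}{l(\xi)^2}-\xi^2\Big).$$
Let $0<\xi<1$. Since $\rho-1-l\xi=\rho(1-t)>0$, both factors of $\Psi(\xi)$ are positive. Replacing $\xi$ by $-\xi$ increases $l$, so it decreases both factors, and the first stays positive. Thus $\Psi(\xi)>\Psi(-\xi)$. Pairing $\omega$ with $-\omega$ gives $\Theta>0$. ∎

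## 5. Proof of Theorem 2

For $\lambda\in[R,\infty]$ define
$$V_\lambda=W+W_-1_{\{|x|<\lambda\}} .$$
Thus $V_R=W$, $V_\infty=W_+$, and $V_\lambda=W_+$ in $B_\lambda$. Each $V_\lambda$ is locally Lipschitz in $B_\lambda$ and near the origin. Since $V_\lambda\ge W$, the form $\mathcal E_{V_\lambda}$ has radial Morse index at most one.

Let $\mathcal Z_\lambda$ be the space of continuous radial functions $w$ that have a finite limit at infinity and satisfy
$$w=w(\infty)-G(V_\lambda w).$$
We use the supremum norm. By (F3), $\mathcal N_\lambda=\{w\in\mathcal Z_\lambda:w(\infty)=0\}$ is the radial kernel of $A+V_\lambda$.

The compact operators $G(V_\lambda\,\cdot)$ depend continuously on $\lambda$ in norm. This has two consequences.

- If $\lambda_j\to\lambda$, every bounded sequence $w_j\in\mathcal Z_{\lambda_j}$ has a subsequence converging uniformly to an element of $\mathcal Z_\lambda$.
- If $\mathcal N_\lambda=\{0\}$, the Fredholm alternative gives a unique $w_\lambda\in\mathcal Z_\lambda$ with $w_\lambda(\infty)=-1$. It depends continuously on $\lambda$.

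**Lemma 6.** *Let $\lambda<\infty$, $w\in\mathcal Z_\lambda$ and $w(\infty)<0$.*

*(i) If $w(0)>0$, then $w$ is of type $(+,-)$.*

*(ii) If $w$ is of type $(+,-)$, then $w(0)\ne0$.*

*Proof.* (i) We use the extension of [CS]. There is $d_s>0$ such that every compactly supported $\Phi$ of finite weighted energy on $\mathbb R^N\times[0,\infty)$ satisfies
$$\mathcal E(\Phi(\cdot,0))\le d_s\iint y^{1-2s}|\nabla\Phi|^2. \tag{5.1}$$
Equality forces $\operatorname{div}(y^{1-2s}\nabla\Phi)=0$ in $\{y>0\}$. Then $\Phi$ is real analytic there, and so it vanishes. Thus (5.1) is strict for $\Phi\neq0$.

The extension of $w$ is
$$\tilde w(x,y)=w(\infty)-\gamma\int(|x-x'|^2+y^2)^{s-N/2}\,V_\lambda(x')w(x')\,dx' .$$
It is continuous on the closed half-space and tends to $w(\infty)$ at infinity. It has locally finite weighted energy, and for all $\Phi$ as above,
$$d_s\iint y^{1-2s}\nabla\tilde w\cdot\nabla\Phi+\int V_\lambda w\,\Phi(\cdot,0)=0. \tag{5.2}$$
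To see the last two facts, split the integral at $|x'|=T$ with $T$ large. The inner part is the extension of an $\dot H^s$ function. The outer part is smooth and even in $y$ for $|x|<T$.

Suppose that $w(r)<0<w(r')$ with $0<r<r'$. Consider the components of $\{\tilde w\ne0\}$ in the closed quarter-plane with coordinates $(|x|,y)$. All positive components are bounded.

If $(0,0)$ and $(r',0)$ lie in different components, we have two bounded components. Otherwise a path in $\{\tilde w>0\}$ joins them. By the Jordan curve theorem, this path separates $(r,0)$ from infinity, so the component of $(r,0)$ is bounded. In both cases there are two distinct bounded components $\Omega_1,\Omega_2$.

As in Courant's nodal theorem, $\Phi_i=\tilde w1_{\Omega_i}$ has finite energy and $\nabla\Phi_i=1_{\Omega_i}\nabla\tilde w$. By (5.2), every $\Phi\in\operatorname{span}\{\Phi_1,\Phi_2\}$ satisfies
$$d_s\iint y^{1-2s}|\nabla\Phi|^2+\int V_\lambda\Phi(\cdot,0)^2=0 .$$
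The strict form of (5.1) gives $\mathcal E_{V_\lambda}(\Phi(\cdot,0))<0$ for every nonzero such $\Phi$. So the radial index is at least two, a contradiction.

(ii) Suppose that $w(0)=0$. By (F2) and radial symmetry, $|w(x)|\le C|x|^{2s+\varepsilon}$ near $0$ for some $\varepsilon>0$. The equation at the origin reads $Aw(0)=0$, that is,
$$\int w\,|x|^{-a}\,dx=0. \tag{5.3}$$
Since $w(\infty)<0$, the function $w$ must be positive somewhere. It attains a positive maximum at some point $x_*$.

We have $|x_*|\ge\lambda$, because otherwise $0<Aw(x_*)=-W_+(x_*)w(x_*)\le0$. As $w$ is of type $(+,-)$, it follows that $w\ge0$ in $B_\lambda$. Lemma 4 now gives
$$\int w\sigma=\int_{B_\lambda}W_-\,wh\ge0 .$$

On the other hand, let $r_0=\sup\{r:w(r)>0\}\in(0,\infty)$. Then $w\ge0$ for $r<r_0$ and $w\le0$ for $r>r_0$. By (5.3) and Proposition 5,
$$\int w\sigma=\int w\,|x|^{-a}\big(|x|^a\sigma(x)-r_0^a\sigma(r_0)\big)\,dx<0 .$$
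This is a contradiction. ∎

Lemma 6 yields a continuation principle.

**(P)** *Consider a continuous path of pairs $(\lambda,w)$ with $\lambda<\infty$, $w\in\mathcal Z_\lambda$ and $w(\infty)<0$. If $w(0)>0$ at one point of the path, then at every point $w(0)>0$ and $w$ is of type $(+,-)$.*

Indeed, the condition $w(0)>0$ is open. It is also closed: a limit of such functions is of type $(+,-)$ by (i), so it does not vanish at $0$ by (ii).

**Step 1: an interval without kernel.** Let
$$\nu(\lambda)=\inf\{\mathcal E_{V_\lambda}(\phi):\ \phi\text{ radial},\ \mathcal E(\phi)=1\}.$$
This function is continuous on $[R,\infty]$, and $\nu(R)<0<\nu(\infty)$. Let $\Lambda\in(R,\infty)$ be its first zero.

At $\Lambda$ the infimum is attained, by compactness. Since $\mathcal E(|\phi|)<\mathcal E(\phi)$ when $\phi$ changes sign, every element of $\mathcal N_\Lambda$ has one sign. By (F2), $\mathcal N_\Lambda=\mathbb R\phi_1$ with $\phi_1>0$ and $\|\phi_1\|_\infty=1$.

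We claim that $\mathcal N_\lambda=\{0\}$ for $R<\lambda<\Lambda$. Suppose $0\neq\phi\in\mathcal N_\lambda$, and choose a radial $\psi$ with $\mathcal E_{V_\lambda}(\psi)<0$. For all $\beta\in\mathbb R$,
$$\mathcal E_W(\psi+\beta\phi)\le\mathcal E_{V_\lambda}(\psi+\beta\phi)=\mathcal E_{V_\lambda}(\psi)<0 .$$
So (H3) forces $0\le\mathcal E_W(\phi)=-\int_{B_\lambda}W_-\phi^2$. Hence $\phi=0$ and $A\phi=0$ on $\{R<|x|<\lambda\}$.

By [GSU, Theorem 1.2], if $v\in H^\tau(\mathbb R^N)$ for some real $\tau$ and $v=Av=0$ on a nonempty open set, then $v=0$. Applied to $\partial_j\phi\in H^{s-1}$, this gives $\phi=0$ and proves the claim.

**Step 2: the sign of $w_\lambda(0)$.** Put $M=-\int V_\Lambda\phi_1$. We first show that $M>0$.

Since $\mathcal N_\infty=\{0\}$, there is $\chi\in\mathcal Z_\infty$ with $\chi(\infty)=1$. It is nonnegative, because at a negative minimum we would have $0>A\chi=-W_+\chi\ge0$. Applying (F4) to $\chi$ and $\phi_1=G(-V_\Lambda\phi_1)$ gives
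$$M=\int_{|x|>\Lambda}W_-\chi\phi_1>0 .$$

Applying (F4) to $w_\lambda$ and $\phi_1$ gives
$$\int_{\lambda<|x|<\Lambda}W_-w_\lambda\phi_1=M\qquad(R<\lambda<\Lambda). \tag{5.4}$$
Hence $\|w_\lambda\|_\infty\to\infty$ as $\lambda\uparrow\Lambda$. Every limit point of $w_\lambda/\|w_\lambda\|_\infty$ then lies in $\mathcal N_\Lambda$, so it equals $\pm\phi_1$. The minus sign is excluded by (5.4), since $\phi_1>0$ on $\{|x|=\Lambda\}$.

Thus $w_\lambda(0)>0$ for $\lambda$ near $\Lambda$. By (P), for all $\lambda\in(R,\Lambda)$ we have $w_\lambda(0)>0$ and $w_\lambda$ is of type $(+,-)$.

**Step 3: conclusion.** Along a sequence $\lambda\downarrow R$, the functions $w_\lambda/\|w_\lambda\|_\infty$ converge to a nonzero $w\in\mathcal Z_R$ of type $(+,-)$, with $w(0)\ge0\ge w(\infty)$. If $w(\infty)=0$, then $w$ is the required kernel element.

Otherwise $w(0)>0$ by Lemma 6(ii). Take $0\ne v\in\mathcal N_R$. By (P), $w+\tau v$ is of type $(+,-)$ for all $\tau\ge0$. Dividing by $\tau$ and letting $\tau\to\infty$ shows that $v$ is of type $(+,-)$. ∎

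## 6. Nondegeneracy

Fix $q$. Let $\mathcal G_p$ be the set of radial solutions of (1.1) that have Morse index one on radial functions. By Section 3, every ground state has a translate in $\mathcal G_p$. So Theorem 1(c) follows from the next result.

**Proposition 7.** *If $u\in\mathcal G_p$ and $L=A-f'(u)$, then $\ker L=\operatorname{span}\{\partial_1u,\dots,\partial_Nu\}$.*

*Proof. Radial functions.* The potential $W=u^{p-1}(qu^{q-p}-p)$ satisfies (H1), because $u$ decreases strictly to $0$. Hypothesis (H2) holds with $k=-u'/r$, and (H3) holds by assumption.

Suppose the radial kernel is nontrivial. By Theorem 2 it contains some $v\ne0$ of type $(+,-)$. Pairing $v$ with the two identities (3.3) gives
$$\int u^pv=\int u^qv=0 .$$
So $v$ takes both signs. There is therefore $r_0\in(0,\infty)$ with $v\ge0$ for $r<r_0$ and $v\le0$ for $r>r_0$. Then
$$0=\int v\,u^p\big(u^{q-p}-u(r_0)^{q-p}\big)>0,$$
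a contradiction.

*Nonradial functions.* This is the usual Perron–Frobenius argument. Fix a unit vector $e$. Among nonzero $\phi$ that are odd under reflection in $e^\perp$, minimize
$$\frac{\mathcal E(\phi)+q\int u^{q-1}\phi^2}{p\int u^{p-1}\phi^2}.$$
The minimum is attained, by compactness. Comparing $\phi=\phi^+-\phi^-$ with $\phi^++\phi^-$ and using (F6), we see that each minimizer has one sign in $\{x\cdot e>0\}$. So no minimizer is orthogonal to $\partial_eu$ in $L^2(u^{p-1}dx)$.

Now $\partial_eu$ is an eigenfunction of this problem with eigenvalue $1$. It follows that the minimum is $1$ and that its eigenspace is $\mathbb R\partial_eu$.

Finally, let $\phi\in\ker L$ be orthogonal in $L^2(u^{p-1}dx)$ to every $\partial_ju$. For each $e$, the odd part of $\phi$ lies in $\ker L$ and is orthogonal to $\partial_eu$, so it vanishes. Hence $\phi$ is radial, and therefore zero. ∎

## 7. Uniqueness

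**Proposition 8.** *For each $p_0\in(p_*,q)$, the set $\mathcal G_{p_0}$ has at most one element.*

*Proof.* Let $X$ be the Banach space of radial functions in $L^{2^*}\cap C_0$. By (F1) and dominated convergence, the map $(p,v)\mapsto G(v_+^p)$ and its derivative in $v$ are continuous on $[p_*,\infty)\times X$, with values in $\dot H^s\cap X$. The map is $C^1$ in both variables for $p>p_*$.

For radial admissible $V$, the operator $G(V\,\cdot)$ is compact on $X$. This follows from (F1) if $V$ has compact support, and in general by approximating $V$ in $L^{N/2s}\cap L^\infty$.

The nontrivial zeros in $X$ of $v-G(v_+^p-v_+^q)$ are exactly the radial solutions of (1.1). Indeed, testing with $v_-$ shows that they are nonnegative.

**Step 1: every element of $\mathcal G_{p_0}$ continues to $(p_*,p_0]$.** By Proposition 7 and the implicit function theorem, each element of $\mathcal G_{p_0}$ lies on a locally unique $C^1$ branch $p\mapsto u_p$. The radial index is locally constant by nondegeneracy, so $u_p\in\mathcal G_p$. By local uniqueness, two such branches that meet coincide on their common interval.

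Let $(\bar p,p_0]$, with $\bar p\ge p_*$, be the maximal interval to the left on which the branch exists with $u_p\in\mathcal G_p$. Since $u_p$ is a critical point of the action and $u_p<1$, (3.4) gives
$$\frac sN\frac d{dp}\mathcal E(u_p)=\int\frac{u_p^{p+1}}{p+1}\Big(\frac1{p+1}-\log u_p\Big)>0 .$$
Hence
$$\mathcal E(u_p)\le\mathcal E(u_{p_0})\qquad(\bar p<p\le p_0). \tag{7.1}$$

Suppose that $\bar p>p_*$. By (7.1), (3.2) and (F1), the branch is precompact in $X$. Let $\bar u$ be a limit point as $p\downarrow\bar p$.

We have $\bar u\ne0$, because $\mathcal E(u_p)\le\|u_p\|_{2^*}^{2^*}$ and Sobolev's inequality bound $\|u_p\|_{2^*}$ from below. The radial index of $\bar u$ is at most one, because negative definiteness on a fixed plane is an open condition. So $\bar u\in\mathcal G_{\bar p}$. The implicit function theorem at $(\bar p,\bar u)$ then extends the branch, a contradiction. Thus $\bar p=p_*$.

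**Step 2: the limit $p\downarrow p_*$.** Let $p_j\downarrow p_*$ and $u_j=u_{p_j}$. By (3.4) and (7.1), $\int u_j^{q+1}\to0$. The $u_j$ are uniformly Hölder continuous, so $\alpha_j:=u_j(0)\to0$. Define
$$U_j(x)=\alpha_j^{-1}u_j\big(\alpha_j^{-(p_j-1)/2s}x\big),\qquad\varepsilon_j=\alpha_j^{q-p_j}\to0 .$$
Then $0<U_j\le U_j(0)=1$, and
$$AU_j=U_j^{p_j}-\varepsilon_jU_j^q,\qquad \mathcal E(U_j)=\alpha_j^{(p_j-p_*)(N-2s)/2s}\,\mathcal E(u_j)\le C .$$
By (F1) and the radial bound (3.1), a subsequence converges uniformly, and weakly in $\dot H^s$, to a radial $U=G(U^{p_*})$ with $U(0)=1$.

By [CLO], the positive $L^{2^*}_{\rm loc}$ solutions of $U=G(U^{p_*})$ are the standard bubbles. Hence
$$U=(1+b_0|x|^2)^{-(N-2s)/2},$$
where $b_0>0$ depends only on $N$ and $s$. So the whole sequence converges.

We claim that the convergence is strong in $\dot H^s$. Put $E=\mathcal E(U)$, and suppose that $\mathcal E(U_j)\to E+\delta$ along a subsequence, with $\delta>0$. Let $\mathcal B_j$ be the bilinear form of the linearized equation at $U_j$. It has radial index one, and
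$$\mathcal B_j(U_j,\phi)=(1-p_j)\,\mathcal E(U_j,\phi)+(q-p_j)\,\varepsilon_j\int U_j^q\phi .$$
Moreover $U_j^{p_j-1}\rightharpoonup U^{p_*-1}$ in $L^{N/2s}$, so $\mathcal B_j(U,U)\to(1-p_*)E$. The matrix of $\mathcal B_j$ on the pair $(U,U_j)$ therefore converges to
$$(1-p_*)\begin{pmatrix}E&E\\E&E+\delta\end{pmatrix}.$$
This matrix is negative definite, which contradicts the index bound. Hence $U_j\to U$ in $\dot H^s$, and so in $X$.

**Step 3: local uniqueness at the bubble.** Define
$$\mathcal H_p:X\times\mathbb R\to X\times\mathbb R,\qquad \mathcal H_p(v,\varepsilon)=\big(v-G(v_+^p-\varepsilon v_+^q),\ v(0)-1\big).$$
The derivative $D\mathcal H_{p_*}(U,0)$ is a compact perturbation of the identity. An element $(\phi,\eta)$ of its kernel satisfies
$$(A-p_*U^{p_*-1})\phi=-\eta U^q,\qquad\phi(0)=0 .$$
By [DPS], the bounded solutions of $(A-p_*U^{p_*-1})\phi=0$ are spanned by the $\partial_jU$ and $Z=\frac{N-2s}2U+x\cdot\nabla U$. We have
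$$\int U^qZ=\Big(\frac{N-2s}2-\frac N{q+1}\Big)\int U^{q+1}>0 .$$
Pairing with $Z$ therefore gives $\eta=0$. Then $\phi\in\mathbb RZ$, and $\phi(0)=0$ gives $\phi=0$.

So the derivative is invertible. By its joint continuity, $\mathcal H_p$ is injective on a fixed neighbourhood of $(U,0)$ for all $p\ge p_*$ close to $p_*$.

Now take two elements of $\mathcal G_{p_0}$ and their branches. By Step 2, for large $j$ both rescaled pairs $(U_j,\varepsilon_j)$ are zeros of $\mathcal H_{p_j}$ in this neighbourhood. They therefore coincide. Since $\varepsilon_j$ determines $\alpha_j$, the two branches meet at $p_j$. Hence they agree at $p_0$. ∎

## 8. Existence and variational characterizations

Let $v$ be a minimizer of (1.2). One exists by [BM1, Theorem 1.5]. It has one sign, since otherwise $\mathcal E(|v|)<\mathcal E(v)$. Say $v\ge0$. Then
$$\tfrac2{c_N}Av=\kappa v^p-v^q,$$
and testing with $v$ shows that $\kappa>0$. So $v=c\,u(b\,\cdot)$ for some $b,c>0$ and some solution $u$ of (1.1).

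The second-order condition at a constrained minimum gives $\mathcal E_{-f'(u)}(\phi)\ge0$ whenever $\int u^p\phi=0$. This holds first for $\phi\in\dot H^s\cap L^{q+1}$, and then by density for $\phi\in\dot H^s$. So $u$ has Morse index at most one, and hence exactly one. Together with Proposition 8, this proves Theorem 1(b). It also shows that every minimizer of (1.2) has the form $cQ(b(\cdot-x_0))$.

To prove (d), let
$$J(v)=\frac{\mathcal E(v)^{\vartheta/2}\,\|v\|_{q+1}^{1-\vartheta}}{\|v\|_{p+1}} .$$
This quotient is invariant under translations, dilations and multiplication by nonzero constants. The constraint in (1.2) is preserved by $v\mapsto b^{N/(p+1)}v(b\,\cdot)$. Along this family, the functional in (1.2) equals
$$\frac{b^{-\beta_1}}{c_N}\mathcal E(v)+\frac{b^{\beta_2}}{q+1}\int|v|^{q+1},\qquad \beta_1=2N\Big(\frac1{2^*}-\frac1{p+1}\Big)>0,\quad\beta_2=\frac{N(q-p)}{p+1}>0 .$$
It has a unique minimum point in $b$, and the minimum value is a constant times a positive power of $J(v)$. Hence the minimizers of $J$ are exactly the multiples and dilates of the minimizers of (1.2). This identifies the optimizers of (1.3). The uniqueness of the optimal $b$ shows that the minimizer of (1.2) is unique up to sign and translation.

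Finally, let $u$ be any solution. By (3.4) and $\mathcal E(u)=\int uf(u)$, both $\int u^{p+1}$ and $\int u^{q+1}$ are fixed positive multiples of $\mathcal E(u)$. Therefore
$$J(u)=C\,S(u)^{\vartheta s/N},$$
with $C$ independent of $u$. It follows that $S(u)\ge S(Q)$, with equality only if $u=cQ(b(\cdot-x_0))$. In that case (1.1) gives $c^{p-1}=c^{q-1}=b^{2s}$, so $b=c=1$. This completes the proof of Theorem 1. ∎
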